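\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{The path number of random directed graphs at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The path number of a digraph is the least number of directed paths that partition its edges. It is at least the excess $\frac12\sum_v|d^+(v)-d^-(v)|$, and the digraph is called consistent if the two are equal. Espuny D\'iaz, Patel and Stroh proved that the random digraph $D_{n,p}$ is consistent with high probability when, up to logarithmic factors, $n^{-1/3}\le p\le 1-n^{-1/5}$.

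We give an exact formula for the path number of $D_{n,p}$ that holds with high probability for every $p=p(n)$, and we characterise the functions $p$ for which $D_{n,p}$ is consistent with high probability. Consistency fails in two places only. For $p=c/n$, the gap between path number and excess has an explicit compound Poisson limit. Near $p=1$ there is a sharp threshold at $1-p=c^*/n$, where $c^*\approx3.27$.
\end{abstract}

\maketitle

\section{Introduction}

Many problems about edge decompositions ask whether a simple counting bound on the number of parts is attained. Here we study such a problem for decompositions of directed graphs into directed paths, and we solve it for random digraphs of every density.

A \emph{path decomposition} of a digraph $D$ is a set of directed paths that contains each edge of $D$ exactly once. The least size of such a set is the \emph{path number} $\pn(D)$. Write $\ex_D(v)\coloneqq d^+_D(v)-d^-_D(v)$. At least $|\ex_D(v)|$ paths of any decomposition have $v$ as an endpoint. Hence, as Alspach and Pullman~\cite{AP} observed,
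\[
\pn(D)\ge\ex(D)\coloneqq\frac12\sum_{v\in V(D)}|\ex_D(v)|.
\]
The number $\ex(D)$ is the \emph{excess} of $D$, and $D$ is \emph{consistent} if $\pn(D)=\ex(D)$.

Alspach, Mason and Pullman~\cite{AMP} conjectured that all tournaments of even order are consistent. After work of Lo, Patel, Skokan and Talbot~\cite{LPST}, this was proved for large tournaments by Gir\~ao, Granet, K\"uhn, Lo and Osthus~\cite{GGKLO}. In the sparse setting, Patel and Y{\i}ld{\i}z~\cite{PY} showed that, for fixed odd $d$, almost every $d$-regular graph has only consistent orientations.

Let $D_{n,p}$ be the random digraph on $n$ vertices in which the $n(n-1)$ ordered pairs are edges independently with probability $p$. Espuny D\'iaz, Patel and Stroh~\cite{EPS} proved that $D_{n,p}$ is asymptotically almost surely (a.a.s.) consistent if
\[
n^{-1/3}\log^4n\le p\le1-n^{-1/5}\log^{5/2}n.
\]
To our knowledge this range has not been extended since. They expected a much wider range, perhaps with no lower bound on $p$. The question of which densities give consistency is also posed in~\cite{GGKLO}.

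To answer it, we need three further obstructions. First, $\pn(D)$ is at least $\Delta^0(D)$, the largest in- or outdegree. Second, a path has at most $n-1$ edges. The third obstruction comes from cycles. Call a vertex of a directed cycle $C\subseteq D$ an \emph{anchor} of $C$ if it is incident to an edge of $D$ outside $C$. Call $C$ \emph{isolated} if it has no anchor and \emph{pendant} if it has exactly one. Let $\iso(D)$ and $\pen(D)$ be the numbers of such cycles, including those of length two. An isolated cycle forces two extra paths and a pendant cycle forces one (Proposition~\ref{prop:lower}). Our main result says that there are no other obstructions in a random digraph.

\begin{theorem}\label{thm:main}
For every $p=p(n)\in[0,1]$, a.a.s.\ the digraph $D=D_{n,p}$ satisfies
\[
\pn(D)=\max\left\{\ex(D)+2\iso(D)+\pen(D),\ \Delta^0(D),\ \left\lceil\frac{e(D)}{n-1}\right\rceil\right\}.
\]
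\end{theorem}

For $c\ge0$, let $f(c)\coloneqq\EE\max\{\xi-\xi',0\}$, where $\xi$ and $\xi'$ are independent Poisson variables of mean $c$. This function increases strictly from $0$ to $\infty$. Let $c^*\approx3.27$ be the solution of $f(c^*)=1$.

\begin{theorem}\label{thm:threshold}
Let $p=p(n)\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D_{n,p}$ is a.a.s.\ consistent if and only if
\[
\min\{np,(np)^{-1}\}\to0\qquad\text{and}\qquad\sqrt n\,\big(n(1-p)-c^*\big)\to+\infty.
\]
\item If $\sqrt n\,(n(1-p)-c^*)\to-\infty$, then a.a.s.\ $D_{n,p}$ is not consistent.
\item Suppose that $np\to c\in(0,\infty)$, and put $x\coloneqq ce^{-2c}$. Then $\pn(D_{n,p})-\ex(D_{n,p})$ converges in distribution to $2Z_0+Z_1$, where $Z_0$ and $Z_1$ are independent Poisson variables with means
\[
\lambda_0=-\log(1-x)-x\qquad\text{and}\qquad\lambda_1=\frac{(e^{2c}-1)x^2}{1-x}.
\]
In particular, the probability that $D_{n,p}$ is consistent tends to $e^{-\lambda_0-\lambda_1}\in(0,1)$.
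\end{enumerate}
\end{theorem}

Thus $D_{n,p}$ is a.a.s.\ consistent whenever $np\to\infty$ and $p\le1-3.3/n$. The suggestion in~\cite{EPS} that no lower bound on $p$ is needed is correct except when $p$ has order $1/n$, where it fails.

For comparison, in the undirected graph $G_{n,p}$ the analogue of the excess is half the number of vertices of odd degree. Glock, K\"uhn and Osthus~\cite{GKO} determined the path number of $G_{n,p}$ for constant $p$. Lin and Yang~\cite{LY} recently did so for $p=o(1)$ with $np/\log n\to\infty$.

One ingredient of our proof holds for all digraphs. It says that the excess bound can be nearly attained at all vertices simultaneously.

\begin{theorem}\label{thm:local}
Every digraph $D$ on $n$ vertices, with $n$ sufficiently large, has a path decomposition in which each vertex $v$ is the first vertex of at most $\max\{\ex_D(v),0\}+100\log n$ paths.
\end{theorem}

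Knierim, Larcher and Martinsson~\cite{KLM} proved that Eulerian digraphs decompose into $O(n\log n)$ paths, and Theorem~\ref{thm:local} is a vertex-by-vertex version of that bound. An undirected counterpart appears in the work of Buci\'c and Montgomery~\cite{BM}.

We use several earlier ideas. Absorbing a cycle into two paths, with vertices assigned to cycles by a flow, comes from~\cite{EPS}, which builds on~\cite{LPST}. Theorem~\ref{thm:local} rests on the heavy cycles of Knierim, Larcher, Martinsson and Noever~\cite{KLMN}. For very dense digraphs we follow~\cite{LPST,GGKLO} in reducing to the Hamilton decomposition theorem of K\"uhn and Osthus~\cite{KO}. Random pairings of edges, and reserved edges exposed in a second round, are also used in the undirected setting in~\cite{LY}. We do not use the main theorem of~\cite{EPS}.

Section~\ref{sec:sketch} outlines the argument and Section~\ref{sec:prel} collects notation and tools. Section~\ref{sec:det} contains the deterministic results, including Theorem~\ref{thm:local}. Theorems~\ref{thm:main} and~\ref{thm:threshold} are proved in Section~\ref{sec:random}.

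\section{Proof sketch}\label{sec:sketch}

We treat three ranges of $p$ by different methods.

When $np\le\log^3n$, we pair the in- and outedges at each vertex at random. This splits $D$ into exactly $\ex(D)$ open trails and possibly some closed ones. A first moment calculation shows that the trails are short, and that those which are not paths are far apart and contain one cycle each. We repair each of them by exchanging segments with paths through two anchors of its cycle. The repair costs extra paths only if the cycle has fewer than two anchors.

When $np\ge\log^3n$ and $p$ is bounded away from $1$, a typical vertex has excess much larger than $\log n$ in absolute value. We leave unexposed a sparse random set of edges that come from vertices of large positive excess or go to vertices of large negative excess. Theorem~\ref{thm:local} decomposes the rest of the digraph with $O(\log n)$ unwanted endpoints at each vertex. The unexposed edges are independent of these paths. So most of them do not run back into a given path, and we can use them to move each unwanted endpoint to a vertex whose excess has the right sign.

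When $p$ is close to $1$, we fix in advance the number of paths that start and end at each vertex. We remove paths greedily until what remains has to be decomposed into Hamilton paths, with a bounded number of endpoints at each vertex. Adding a vertex turns this into a Hamilton decomposition problem for a regular multidigraph, which we split into a bounded number of regular robust outexpanders.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic definitions and notation}

Digraphs have no loops or parallel edges, but may contain both $uv$ and $vu$. Multidigraphs may have parallel edges. Paths and cycles are directed. Connectivity and components refer to the underlying multigraph. A digraph is \emph{Eulerian} if every vertex has excess zero, and \emph{$r$-regular} if all in- and outdegrees equal $r$.

We write $v(D)$ and $e(D)$ for the numbers of vertices and edges, and $\delta^0(D)$ for the smallest in- or outdegree. For sets $S$ and $T$, not necessarily disjoint, $e_D(S,T)$ counts the edges with tail in $S$ and head in $T$. We put $\ex^\pm_D(v)\coloneqq\max\{\pm\ex_D(v),0\}$. For vertices $u,v$ of a cycle $C$, the subpath of $C$ from $u$ to $v$ is $uCv$. Logarithms are natural, and $n$ is assumed to be large.

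\subsection{Path and cycle decompositions}

Paths in a decomposition $\cP$ have at least one edge. Let $a_\cP(v)$ and $b_\cP(v)$ be the numbers of paths of $\cP$ that start and end at $v$, and call $s_\cP(v)\coloneqq\min\{a_\cP(v),b_\cP(v)\}$ the \emph{surplus} at $v$. Since $a_\cP(v)-b_\cP(v)=\ex_D(v)$, we have
\begin{equation}\label{eq:surplus}
a_\cP(v)=\ex^+_D(v)+s_\cP(v)\qquad\text{and}\qquad|\cP|=\ex(D)+\sum_vs_\cP(v).
\end{equation}

\begin{proposition}\label{prop:lower}
For every digraph $D$ on $n\ge2$ vertices, $\pn(D)$ is at least the maximum in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Only the first term needs proof. Let $\cP$ be a path decomposition and let $C$ be a cycle with $j\le1$ anchors. If $u\in V(C)$ is not an anchor and $s_\cP(u)=0$, then the two edges at $u$ lie in the same path. No path contains all of $C$, so this holds for at most $v(C)-2$ vertices $u$. Hence at least $2-j$ non-anchors of $C$ have positive surplus. Moreover, $C$ is the only cycle through any of its non-anchors, so no vertex is counted for two cycles. Now apply~\eqref{eq:surplus}.
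\end{proof}

Acyclic digraphs are consistent~\cite{AP}, as one sees by repeatedly deleting a maximal path. Deleting cycles shows that every digraph is the edge-disjoint union of an Eulerian digraph and an acyclic one.

\begin{proposition}\label{prop:twopaths}
If $u$ and $v$ are distinct vertices in the same component of an Eulerian digraph, then there are two edge-disjoint paths, one from $u$ to $v$ and one from $v$ to $u$.
\end{proposition}

\begin{proof}
The component is a connected union of cycles, so it contains a path from $u$ to $v$. Delete its edges, and then delete cycles until none is left. The remaining acyclic digraph has excess $1$ at $v$, excess $-1$ at $u$ and excess $0$ elsewhere. It is therefore a path from $v$ to $u$.
\end{proof}

\subsection{Hamilton cycles}

Ghouila-Houri~\cite{GH} proved that a digraph $G$ on $N\ge2$ vertices with $\delta^0(G)\ge N/2$ has a Hamilton cycle. A digraph on $N$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ inneighbours in $S$.

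\begin{theorem}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
For every $\alpha>0$ there is $\tau>0$ such that, for every $\nu>0$ and all sufficiently large $N$, every $r$-regular robust $(\nu,\tau)$-outexpander on $N$ vertices with $r\ge\alpha N$ has a decomposition into Hamilton cycles.
\end{theorem}

\subsection{Random digraphs and probabilistic estimates}

We use Chernoff's inequality: a binomial variable $Z$ of mean $\mu$ satisfies $\PP[|Z-\mu|\ge\delta\mu]\le2e^{-\delta^2\mu/3}$ for $0<\delta\le1$ (see~\cite{JLR}). We also use the standard fact that $Z$ takes each value with probability $O((\Var Z)^{-1/2})$. For a function $Z$ of $D_{n,p}$, let $\partial_eZ$ be the value of $Z$ with the edge $e$ present minus its value with $e$ absent. The Efron--Stein inequality (see~\cite{BLM}) states that
\begin{equation}\label{eq:ES}
\Var Z\le p(1-p)\sum_e\EE\big[(\partial_eZ)^2\big].
\end{equation}

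\begin{lemma}\label{lem:excess}
If $t=t(n)\ge1$ and $np(1-p)/t^2\to\infty$, then a.a.s.\ $D_{n,p}$ has at least $n/3$ vertices of excess at least $t$, and at least $n/3$ vertices of excess at most $-t$.
\end{lemma}

\begin{proof}
Put $\sigma^2\coloneqq np(1-p)$. The excess at a vertex is the difference of two independent $\Bin(n-1,p)$ variables. So it is symmetric about $0$ and takes each value with probability $O(1/\sigma)$. The number $Z$ of vertices of excess at least $t$ therefore has mean $(1/2-o(1))n$. We have $|\partial_eZ|\le2$, and $\partial_eZ=0$ unless an endpoint of $e$ has excess within $2$ of $t$. By~\eqref{eq:ES}, $\Var Z=O(n\sigma)=o(n^2)$. The lemma follows from Chebyshev's inequality and symmetry.
\end{proof}

\section{Optimal path decompositions of digraphs}\label{sec:det}

We prove one deterministic criterion for each range of $p$. These are Lemma~\ref{lem:repair}, Lemma~\ref{lem:absorb} and Theorem~\ref{thm:dense}.

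\subsection{Repairing trails}

A \emph{pairing} of $D$ consists, for each vertex $v$, of a matching of size $\min\{d^+(v),d^-(v)\}$ between the edges entering $v$ and the edges leaving $v$. Following paired edges partitions $E(D)$ into walks, which we call \emph{trails}. Exactly $\ex(D)$ trails are \emph{open}: they start with an unpaired outedge at a vertex of positive excess and end at a vertex of negative excess. The other trails are \emph{closed}.

A \emph{strand} is a path, with at least one edge, in which any two consecutive edges are paired. A pairing is \emph{good} if no connected union of at most six edge-disjoint strands has more edges than vertices.

\begin{lemma}\label{lem:repair}
If $D$ has a good pairing, then $\pn(D)=\ex(D)+2\iso(D)+\pen(D)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lower} it suffices to prove the upper bound. Let $v_0v_1\cdots v_\ell$ be a trail, and call $j$ a \emph{repeat} if $v_j=v_i$ for some $i<j$. Suppose that there are at least two repeats, and let $j<j'$ be the first two. Then $v_0\cdots v_{j'}$ has more edges than vertices, and cutting it at positions $j-1$, $j$ and $j'-1$ splits it into at most four strands. This is impossible, so each trail has at most one repeat.

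Consequently each closed trail is a cycle, and each open trail is a path or a path with a cycle inserted at one vertex. Every trail is a union of at most two strands (cut just before the repeat). So a connected union of at most three trails has at most as many edges as vertices.

Call a trail \emph{faulty} if it is not a path. A faulty trail $W$ has as many edges as vertices, and any trail $W'$ has at least $v(W')-1$ edges. Counting the edges and vertices of unions gives the following facts.
\begin{enumerate}[label=(\alph*)]
\item Any other trail that meets $W$ is a path and shares exactly one vertex with $W$.
\item Two other trails that meet $W$ at different vertices are vertex-disjoint.
\item No trail meets two faulty trails.
\end{enumerate}

Let $C$ be the cycle in $W$. For each $u\in V(C)$ we define a path $P_u$ that meets $C$ exactly in $u$. If $W$ is open and $u$ is its repeated vertex, then $u$ is an anchor of $C$, and we let $P_u$ be $W$ with $C$ removed. Any other anchor $u$ lies on a trail different from $W$, and we let $P_u$ be such a trail. If $u$ is not an anchor, we let $P_u$ be the single vertex $u$. By (a) and (b), the paths $P_u$ are pairwise vertex-disjoint.

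Choose distinct $u,v\in V(C)$ so that as many of them as possible are anchors, and so that the repeated vertex is among them if $W$ is open. Split $P_u$ at $u$ into an initial part $A_u$ and a final part $B_u$, and split $P_v$ at $v$ in the same way. Then
\[
A_u\,(uCv)\,B_v\qquad\text{and}\qquad A_v\,(vCu)\,B_u
\]
are paths that decompose $C\cup P_u\cup P_v$. They cover $W$, and they replace one open trail for each anchor in $\{u,v\}$. So this operation costs two extra paths if $C$ is isolated, one if $C$ is pendant, and none otherwise. By (a) and (c), different faulty trails are repaired using disjoint sets of trails, so all the repairs can be made together.
\end{proof}

\subsection{Decompositions with small surplus}

The next lemma is Proposition~3.2 of~\cite{KLMN} with explicit constants. For completeness we include a proof, which uses their random path.

\begin{lemma}\label{lem:heavy}
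Let $n\ge2$. Every nonempty digraph with at most $n$ vertices and minimum outdegree at least $50\log n$ has a cycle $C$ with $\sum_{v\in V(C)}1/d^+(v)\ge1/10$.
\end{lemma}

\begin{proof}
Grow a path from an arbitrary vertex $x_0$. Given $x_0\cdots x_i$, stop and set $T\coloneqq i$ if at least half of the outneighbours of $x_i$ are on the path. Otherwise choose $x_{i+1}$ uniformly among the unvisited outneighbours of $x_i$.

Fix a vertex $v$ and an index $0\le j<n$. For $t\ge j$ put
\[
Z_t\coloneqq\sum_{j\le i<\min\{t,T\}}\mathbf 1[x_{i+1}\in N^+(v)],\qquad W_t\coloneqq\sum_{j\le i<\min\{t,T\}}\frac1{d^+(x_i)}.
\]
Given the path up to $x_i$ with $i<T$, the probability $\pi$ that $x_{i+1}\in N^+(v)$ is at most $2d^+(v)/d^+(x_i)$. Since $1+(e-1)\pi\le e^{2\pi}$, the process $\exp(Z_t-4d^+(v)W_t)$ is a supermartingale starting at $1$. By Markov's inequality and a union bound, some outcome satisfies $Z_n<4d^+(v)W_n+3\log n$ for all $v$ and $j$.

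In this outcome take $v=x_T$, and let $j$ be least with $x_j\in N^+(v)$. Then $Z_n\ge d^+(v)/2-1$, so
\[
W_n>\frac18-\frac{1+3\log n}{4d^+(v)}\ge\frac1{10}.
\]
The cycle $x_j\cdots x_Tx_j$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Split $D$ into an acyclic and an Eulerian digraph. The acyclic part has a decomposition in which $\ex_D^+(v)$ paths start at each vertex $v$. So we may assume that $D$ is Eulerian.

We delete edges in steps, keeping the digraph Eulerian, until none is left. Call a vertex \emph{low} if its current outdegree is positive and less than $50\log n+1$. In each step, take a current component $H$ with at least one edge.

If $H$ has two low vertices, we delete the two paths between them given by Proposition~\ref{prop:twopaths}, and put these paths in the decomposition. Each of the two vertices starts one of the paths, and its outdegree decreases. In total, each vertex starts at most $50\log n+1$ paths of this kind.

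Otherwise, let $H'$ be $H$ with its low vertex removed, if it has one. All $v\in V(H')$ satisfy $d^+_{H'}(v)\ge\max\{50\log n,d^+_H(v)/2\}$. We delete the edges of a cycle $C\subseteq H'$ given by Lemma~\ref{lem:heavy}. For $v\in V(C)$, define $x_{C,v}$ to be proportional to $1/d^+_{H'}(v)$, with $\sum_{v\in V(C)}x_{C,v}=2$. Then
\[
x_{C,v}\le\frac{20}{d^+_{H'}(v)}\le\min\left\{1,\frac{40}{d^+_H(v)}\right\}.
\]
The outdegree of $v$ decreases whenever $v$ lies on a deleted cycle. Hence, at the end of the process, every vertex $v$ satisfies $\sum_{C\ni v}x_{C,v}\le40\sum_{i=1}^n1/i\le K\coloneqq\lceil40(1+\log n)\rceil$.

Consider the network with edges of capacity $2$ from a source to each deleted cycle, of capacity $1$ from each such cycle to each of its vertices, and of capacity $K$ from each vertex to a sink. The numbers $x_{C,v}$ define a flow that saturates all edges at the source, so there is an integral flow that does the same. It assigns two distinct vertices to each cycle and uses each vertex at most $K$ times. Split each cycle into two paths at its assigned vertices. Each vertex now starts at most $50\log n+1+K\le100\log n$ paths.
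\end{proof}

\begin{corollary}\label{cor:short}
Let $\gamma\in(0,1)$ be fixed and $n$ large. Every digraph on $n$ vertices has a decomposition $\cP$ into paths of length at most $\gamma n$ such that $s_\cP(v)\le101\log n$ for all $v$.
\end{corollary}

\begin{proof}
Start with the decomposition from Theorem~\ref{thm:local}. While some path has length more than $\gamma n$, cut it into two paths of length at least $\gamma n/4$. There are at least $\gamma n/3$ choices for the cut vertex. Each cut increases the number of paths of length at least $\gamma n/4$, so there are at most $4n/\gamma$ cuts. Hence at most $\gamma n/4$ vertices are ever cut $16/\gamma^2$ or more times, and we can always avoid such vertices. Each surplus therefore grows by $O(1)$.
\end{proof}

\subsection{Absorbing the surplus}

\begin{lemma}\label{lem:absorb}
Let $D$ be the edge-disjoint union of digraphs $D'$ and $F$ on a vertex set $V$. Let $\cP$ be a path decomposition of $D'$, let $X,Y\subseteq V$ be disjoint, and let $\mu>0$. Suppose that $E(F)$ is partitioned into sets $F^-(v)$ and $F^+(v)$, for $v\in V$, where $F^-(v)$ consists of edges from $X$ to $v$ and $F^+(v)$ of edges from $v$ to $Y$. Suppose also that, for every $v\in V$ and $*\in\{+,-\}$,
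\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $10\mu\le|F^*(v)|\le11\mu$;
\item for each $P\in\cP$, at most $5\mu$ edges of $F^*(v)$ have their other endpoint on $P$;
\item $s_\cP(v)\le\mu$;
\item $\ex_{D'}(v)\ge\mu$ if $v\in X$, and $\ex_{D'}(v)\le-\mu$ if $v\in Y$.
\end{enumerate}
Then $D$ is consistent.
\end{lemma}

\begin{proof}
Fix $v$, and write $a=a_\cP(v)$, $b=b_\cP(v)$ and $f^\pm=|F^\pm(v)|$. The \emph{incoming objects} at $v$ are the $b$ paths ending at $v$ and the edges of $F^-(v)$. The \emph{outgoing objects} are the $a$ paths starting at $v$ and the edges of $F^+(v)$. An edge of $F^\pm(v)$ \emph{fits} a path if its other endpoint is not on that path. We match incoming objects with outgoing ones so that every matched pair consists of two edges, or of a path and an edge that fits it.

Suppose that $b+f^-\le a+f^+$. We claim that all incoming objects can be matched. By (A1) we have $b-a\le\mu$, so $b\le2\mu$ by (A3). Each path is fitted by at least $5\mu$ edges of $F^+(v)$, and likewise of $F^-(v)$. So we can greedily match the $b$ paths ending at $v$ with edges of $F^+(v)$. Next, $j\coloneqq\max\{0,f^--f^++b\}$ satisfies $j\le\min\{a,3\mu\}$, so we can greedily match $j$ paths starting at $v$ with edges of $F^-(v)$. This leaves $f^--j\le f^+-b$ edges of $F^-(v)$, which we match with unused edges of $F^+(v)$. This proves the claim.

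By symmetry, if $b+f^-\ge a+f^+$, then all outgoing objects can be matched. By (A1) and (A4), the first case applies if $v\in X$ and the second if $v\in Y$.

Choose such a matching at every vertex, and concatenate matched objects. An edge of $F^\pm(v)$ is joined to another object only at $v$. So each resulting walk is an edge of $F$, a walk $xvy$ with $x\in X$ and $y\in Y$, or a path of $\cP$ extended by at most one fitting edge at each end. Since $X\cap Y=\varnothing$, all these walks are paths.

One of them can end at $v$ only if $v\in Y$ or some incoming object at $v$ is unmatched. One can start at $v$ only if $v\in X$ or some outgoing object at $v$ is unmatched. No vertex satisfies both conditions, so all surpluses are zero and $D$ is consistent by~\eqref{eq:surplus}.
\end{proof}

\subsection{Almost complete digraphs}

From now on, $\eps\coloneqq10^{-3}$.

\begin{theorem}\label{thm:dense}
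Let $k\in\mathbb N$ be fixed and $n$ large. Let $D$ be a digraph on a set $V$ of $n$ vertices with $\delta^0(D)\ge(1-\eps)n$. Suppose that $r\in\mathbb N$ and $a,b\colon V\to\mathbb Z_{\ge0}$ satisfy
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $a(v)-b(v)=\ex_D(v)$ for all $v$, and $\sum_va(v)=r$;
\item $d_D^-(v)+a(v)\le\min\{r,n\}$ for all $v$;
\item $\sum_v\min\{a(v),k\}\ge(1-2\eps)n$ and $\sum_v\min\{b(v),k\}\ge(1-2\eps)n$.
\end{enumerate}
Then $D$ has a decomposition into $r$ paths.
\end{theorem}

We first treat the case in which all the paths must be Hamilton paths. This needs a version of Theorem~\ref{thm:KO} that allows some parallel edges. Pfenninger~\cite{Pf} has extended Theorem~\ref{thm:KO} to multidigraphs; we give a direct derivation of the special case that we use.

\begin{lemma}\label{lem:ham}
Let $k\in\mathbb N$ be fixed and $n$ large. Let $G$ be a digraph on a set $V$ of $n$ vertices with $\delta^0(G)\ge0.9n$. Suppose that $a_0,b_0\colon V\to\{0,\dots,k\}$ both have sum $r_0$, and that $d^-_G(v)+a_0(v)=d^+_G(v)+b_0(v)=r_0$ for all $v$. Then $G$ has a decomposition into $r_0$ Hamilton paths.
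\end{lemma}

\begin{proof}
Add a vertex $z$ and, for each $v$, add $a_0(v)$ edges $zv$ and $b_0(v)$ edges $vz$. The result is an $r_0$-regular multidigraph $M$ on $N\coloneqq n+1$ vertices. It suffices to decompose $M$ into Hamilton cycles.

By K\"onig's theorem, $M$ decomposes into $r_0$ spanning $1$-regular subdigraphs, which we call \emph{factors}. Define a graph $\Gamma$ on the factors by joining two of them if they contain parallel edges. All parallel edges are at $z$, so $\Delta(\Gamma)\le2k-2$.

Give the factors independent uniformly random colours from $\{1,\dots,2k\}$. Call a factor \emph{safe} if none of its neighbours in $\Gamma$ has the same colour. For each colour $h$, a given factor is safe and has colour $h$ with probability at least $\theta\coloneqq1/(2k^2)$. Let $A_h$ be the $V\times V$ adjacency matrix of the edges of $G$ that lie in safe factors of colour $h$, and put $B=B_h\coloneqq A_h-\EE A_h$. Then
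\[
\EE\tr\big((BB^{\mathsf T})^2\big)=\sum_{u,v,x,y\in V}\EE[B_{ux}B_{vx}B_{vy}B_{uy}].
\]
Each term is at most $1$. By independence, a term vanishes unless $ux$ is an edge of $G$ and one of $vx$, $vy$, $uy$ lies in a factor within distance $2$ in $\Gamma$ of the factor containing $ux$. There are at most $4k^2$ such factors, so for given $u$ and $x$ at most $12k^2n$ pairs $(v,y)$ contribute.

Summing over the colours, we find a colouring with $\tr((B_hB_h^{\mathsf T})^2)\le24k^3n^3$ for every $h$. Then each $B_h$ has operator norm at most $3kn^{3/4}$. Keep the colours of the safe factors, and recolour the others greedily to obtain a proper colouring of $\Gamma$ with $2k$ colours. Let $M_h$ be the union of the factors of colour $h$. It is a regular digraph without parallel edges, and
\begin{equation}\label{eq:disc}
e_{M_h}(S,T)\ge\theta\,e_G(S,T)-3kn^{7/4}\qquad\text{for all }S,T\subseteq V.
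\end{equation}
In particular, its degree is at least $\theta N/2$.

Let $\tau$ be given by Theorem~\ref{thm:KO} for $\alpha=\theta/2$. We may assume that $\tau\le1/10$. Put $\nu\coloneqq\theta\tau/10$. It remains to show that $M_h$ is a robust $(\nu,\tau)$-outexpander.

Let $S\subseteq V(M)$ with $\tau N\le|S|\le(1-\tau)N$, and put $S'\coloneqq S\setminus\{z\}$. Let $R$ be the set of vertices that have at least $\tau n/4$ inneighbours in $S'$ in the digraph $G$. If $|S|\ge n/4$, then $R=V$. Otherwise, the inequality $0.9n|S'|\le e_G(S',V)\le|R||S'|+\tau n^2/4$ gives $|R|\ge0.6n$. In both cases $|R|\ge|S|+\tau n/2$.

Let $T$ be the set of vertices of $R$ that have fewer than $\nu N$ inneighbours in $S$ in the digraph $M_h$. By~\eqref{eq:disc}, $\nu N|T|\ge\theta\tau n|T|/4-3kn^{7/4}$, so $|T|=O(n^{3/4})$. Hence $|R\setminus T|\ge|S|+\nu N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
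By (D1) and (D2) we have $a(v),b(v)\le\eps n$ for all $v$, and $(1-\eps)n\le r\le\eps n^2$. Put
\[
r_0\coloneqq\lfloor(1-30\eps)n\rfloor,\qquad r_1\coloneqq\min\{r,n\},\qquad t\coloneqq r_1-r_0,
\]
so that $29\eps n\le t\le31\eps n$. By (D3) there are functions $a_0,b_0\colon V\to\{0,\dots,k\}$ with $a_0\le a$ and $b_0\le b$, each with sum $r_0$.

Choose pairs $(u_i,w_i)$, for $1\le i\le r-r_0$, such that each vertex $v$ occurs $a(v)-a_0(v)$ times as $u_i$ and $b(v)-b_0(v)$ times as $w_i$. We may assume that $u_i\ne w_i$ for all $i$. Indeed, if $u_i=w_i=v$, then some pair $(u_j,w_j)$ avoids $v$ because $2\eps n<r-r_0$, and we can exchange $w_i$ and $w_j$. We will remove a path from $u_i$ to $w_i$ for each $i$ and then apply Lemma~\ref{lem:ham}.

First, for each $i>t$ in turn, we remove a path of length two from $u_i$ to $w_i$ whose middle vertex has so far been a middle vertex fewer than $4\eps n$ times. As $r\le\eps n^2$, this rule excludes at most $n/4$ vertices. All in- and outdegrees remain at least $(1-7\eps)n$, so such a path always exists. Let $D'$ be the remaining digraph, and put
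\[
\ell(v)\coloneqq d^-_{D'}(v)+a_0(v)+|\{i\le t:u_i=v\}|,\qquad g(v)\coloneqq r_1-\ell(v).
\]
By (D2) and the degree bound, $0\le g(v)\le7\eps n$.

Next we choose sets $U_i\subseteq V\setminus\{u_i,w_i\}$ for $i\le t$, each of size at most $(n+1)/2$, so that every vertex $v$ lies in exactly $g(v)$ of them. We insert the vertices one at a time. At any moment, at most $14\eps n$ of the sets have size at least $n/2$, and $v\in\{u_i,w_i\}$ for at most $2\eps n$ indices. So at least $13\eps n\ge g(v)$ sets are available for $v$.

For each $i\le t$ in turn, we remove a path from $u_i$ to $w_i$ with vertex set $V\setminus U_i$. To find it, restrict the current digraph to $V\setminus U_i$, and merge $u_i$ and $w_i$ into one vertex that has the outedges of $u_i$ and the inedges of $w_i$ (discarding any loop). The result has $N\ge n/2-2$ vertices, and all its in- and outdegrees are at least $N-38\eps n-1\ge N/2$. By Ghouila-Houri's theorem it has a Hamilton cycle, which gives the path.

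Let $G$ be what remains. Each vertex $v$ lies on $t-g(v)$ of the last $t$ paths, so
\[
d^-_G(v)+a_0(v)=\ell(v)-(t-g(v))=r_0.
\]
Since $\ex_G(v)=a_0(v)-b_0(v)$, we also have $d^+_G(v)+b_0(v)=r_0$. In particular $\delta^0(G)\ge r_0-k\ge0.9n$. Lemma~\ref{lem:ham} decomposes $G$ into $r_0$ paths, which gives $r$ paths in total.
\end{proof}

\section{Path decompositions of random digraphs}\label{sec:random}

Throughout this section, $D=D_{n,p}$, $d\coloneqq np$ and $q\coloneqq1-p$. We prove the following three results.

\begin{proposition}\label{prop:sparse}
If $d\le\log^3n$, then a.a.s.\ $\pn(D)=\ex(D)+2\iso(D)+\pen(D)$.
\end{proposition}

\begin{proposition}\label{prop:middle}
If $d\ge\log^3n$ and $q\ge\eta$ for some fixed $\eta>0$, then a.a.s.\ $D$ is consistent.
\end{proposition}

\begin{proposition}\label{prop:dense}
If $q\le\eps/2$, then a.a.s.\ $\pn(D)=\max\{\ex(D),\Delta^0(D),\lceil e(D)/(n-1)\rceil\}$.
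\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to subsequences, we may assume that one of the three propositions applies for all $n$. Each of them shows that a.a.s.\ $\pn(D)$ is at most the stated maximum. Proposition~\ref{prop:lower} gives the reverse inequality.
\end{proof}

\subsection{The sparse range}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
We may assume that $p>0$. Given $D$, choose the matchings of a pairing uniformly and independently at all vertices. By Lemma~\ref{lem:repair}, it suffices to show that this pairing is a.a.s.\ good.

Let $m\coloneqq n-\lfloor\sqrt n\rfloor$, let $\xi,\xi'$ be independent $\Bin(m,p)$ variables, and put
\[
\rho\coloneqq\EE\left[\frac1{1+\max\{\xi,\xi'\}}\right].
\]
We claim that
\begin{equation}\label{eq:rho}
d\rho\le1-\log^{-4}n.
\end{equation}
We have $\rho\le\EE[1/(1+\xi)]=(1-q^{m+1})/((m+1)p)$. Fix a constant $d_0\ge1$ such that $\PP[\xi=\xi']\le1/2$ whenever $d>d_0$. If $d\le d_0$, then $d\rho\le(1+o(1))(1-e^{-2d_0})$, which suffices. If $d>d_0$, then $\PP[\xi<\xi'\le8d]\ge1/4-1/8$ by symmetry and Markov's inequality. On this event, $1/(1+\xi)-1/(1+\xi')\ge(8d+1)^{-2}$. Hence
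\[
d\rho\le\frac n{m+1}-\frac d{8(8d+1)^2}\le1+O(n^{-1/2})-\Omega(\log^{-3}n),
\]
which proves~\eqref{eq:rho}.

Let $H$ be a digraph on at most $\sqrt n$ vertices, and let $I$ be a set of vertices that have in- and outdegree $1$ in $H$. We claim that the expected number of copies of $H$ in $D$ in which the two edges at each vertex of $I$ are paired is at most
\begin{equation}\label{eq:copies}
n^{v(H)}p^{e(H)}\rho^{|I|}.
\end{equation}
Indeed, fix a placement of $H$ and a set of $m$ vertices outside it. Given $D\supseteq H$, the required pairs are present with probability $\prod_{v\in I}1/\max\{d_D^+(v),d_D^-(v)\}$. For $v\in I$ we have $d_D^+(v)\ge1+\xi_v$ and $d_D^-(v)\ge1+\xi_v'$, where $\xi_v$ and $\xi'_v$ count the out- and inneighbours of $v$ in the chosen set. These $\Bin(m,p)$ variables are independent of each other and of the event $H\subseteq D$. This proves the claim.

Put $L\coloneqq\lceil\log^6n\rceil$. By~\eqref{eq:rho} and~\eqref{eq:copies}, the expected number of strands of length $L$ is at most $nd(d\rho)^{L-1}=o(1)$. So a.a.s.\ every strand is shorter than $L$.

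Suppose that this holds but the pairing is not good. Take a connected union of at most six edge-disjoint strands with more edges than vertices. Order the strands so that each one after the first contains a vertex of an earlier one. Add their edges one at a time, growing each strand outwards from such a vertex (and the first from any of its vertices). The current digraph is always a connected union of at most six edge-disjoint strands, and the number of edges minus the number of vertices grows by $0$ or $1$ at each step. So at some point we have such a union $H$ with $e(H)=v(H)+1$.

Let $I$ be the set of vertices of total degree $2$ in $H$ that are not ends of these strands. The two edges at each vertex of $I$ are paired. There are at most $12$ ends, and they include all vertices of degree $1$. As the degrees sum to $2v(H)+2$, at most $14$ vertices have degree at least $3$. Hence $|V(H)\setminus I|\le26$.

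The vertices outside $I$ cut the strands into $e(H)-|I|\le27$ paths, each shorter than $L$. So there are $O(L^{27})$ possibilities for $(H,I)$ up to isomorphism. For each of them, \eqref{eq:copies} equals
\[
p\,d^{\,v(H)-|I|}(d\rho)^{|I|}\le p(1+d)^{26}.
\]
The total is $O(L^{27}p(1+d)^{26})=o(1)$, so a.a.s.\ the pairing is good.
\end{proof}

\subsection{The middle range}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
Put $\kappa\coloneqq\log^{5/4}n$ and $p_2\coloneqq\kappa/n$, and define $p_1$ by $(1-p_1)(1-p_2)=q$. Write $D=D_1\cup D_2$, where $D_1$ and $D_2$ are independent and distributed as $D_{n,p_1}$ and $D_{n,p_2}$. Then $1-p_1\ge\eta$ and $np_1(1-p_1)=\Omega(\log^3n)$. Independently of these digraphs, let each ordered pair of distinct vertices be \emph{owned} by one of its two vertices, chosen by a fair coin. Set
\[
X\coloneqq\{v:\ex_{D_1}(v)\ge4\kappa\},\qquad Y\coloneqq\{v:\ex_{D_1}(v)\le-4\kappa\},\qquad m\coloneqq\lfloor\eta n/10\rfloor.
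\]

We claim that a.a.s.\ every vertex $v$ owns at least $m$ pairs $xv\notin E(D_1)$ with $x\in X$, and at least $m$ pairs $vy\notin E(D_1)$ with $y\in Y$. Let $X_v$ be the set of vertices of excess at least $4\kappa+1$ in $D_1-v$. Then $X_v\subseteq X$, and $X_v$ contains every vertex other than $v$ whose excess in $D_1$ is at least $4\kappa+2$. By Lemma~\ref{lem:excess}, a.a.s.\ $|X_v|\ge n/3-1$ for all $v$. Given $D_1-v$, the number of $x\in X_v$ such that $xv\notin E(D_1)$ and $v$ owns $xv$ has distribution $\Bin(|X_v|,(1-p_1)/2)$. If $|X_v|\ge n/3-1$, it is less than $m$ with probability $e^{-\Omega(n)}$. A union bound and the same argument for $Y$ prove the claim.

Expose $D_1$ and the coins. For each $v$, \emph{reserve} a set $R^-(v)$ of $m$ pairs of the first kind and a set $R^+(v)$ of $m$ pairs of the second kind. These $2n$ sets are disjoint. Expose $D_2$ on all unreserved pairs, and let $D'$ be the union of $D_1$ and the edges just found. Let $\cP$ be the decomposition of $D'$ given by Corollary~\ref{cor:short} with $\gamma=\eta/100$. Each of its paths has at most $m/5$ vertices.

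Finally, expose $D_2$ on the reserved pairs, and put $F^\pm(v)\coloneqq R^\pm(v)\cap E(D_2)$. These sets partition $E(D)\setminus E(D')$. We check the hypotheses of Lemma~\ref{lem:absorb} with $\mu\coloneqq2mp_2/21=\Theta(\kappa)$.

Given everything exposed earlier, $|F^\pm(v)|$ is binomial with mean $10.5\mu$. The number of edges of $F^\pm(v)$ whose other endpoint is on a given $P\in\cP$ is binomial with mean at most $2.1\mu$. So each of the $O(n^3)$ conditions in (A1) and (A2) fails with probability $e^{-\Omega(\kappa)}=n^{-\omega(1)}$. Condition (A3) holds because $101\log n\le\mu$. Lastly, a.a.s.\ $\Delta^0(D_2)\le2\kappa$, and then $|\ex_{D'}(v)-\ex_{D_1}(v)|\le2\kappa$ for all $v$. As $\mu\le2\kappa$, this gives (A4). Hence a.a.s.\ $D$ is consistent.
\end{proof}

\subsection{The dense range}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By Chernoff's inequality, a.a.s.\ $\delta^0(D)\ge(1-\eps)n$. Let $r$ be the maximum in the statement, and put $m(v)\coloneqq\max\{d^+_D(v),d^-_D(v)\}\le r$. Since $\sum_vm(v)=e(D)+\ex(D)$ and $r(n-1)\ge e(D)$, we have
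\[
\sum_v(r-m(v))\ge r-\ex(D)\ge0.
\]
So there are integers $0\le s(v)\le r-m(v)$ with sum $r-\ex(D)$. Define $a(v)\coloneqq\ex^+_D(v)+s(v)$ and $b(v)\coloneqq\ex^-_D(v)+s(v)$. Then (D1) holds, and $d_D^-(v)+a(v)=m(v)+s(v)\le r$. If $r>n$, then $r=\ex(D)$, so $s(v)=0$ and $m(v)+s(v)<n$. Thus (D2) holds too.

By Theorem~\ref{thm:dense} and Proposition~\ref{prop:lower}, it remains to check that (D3) holds a.a.s.\ for some fixed $k$. Passing to a subsequence, we may assume that $nq\to\infty$ or $nq=O(1)$. In the first case, Lemma~\ref{lem:excess} with $t=3$ gives (D3) with $k=3$.

In the second case, the variables $n-d_D^-(v)$ are independent and distributed as $1+\Bin(n-1,q)$, so their fourth moments are bounded. By Chebyshev's inequality there is a constant $K$ such that a.a.s.\ $\sum_v(n-d_D^-(v))^2\le Kn$. Now $a(v)\le n-d_D^-(v)$ and $\min\{a(v),k\}\ge a(v)-a(v)^2/k$. So for $k\ge K/\eps$ we get
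\[
\sum_v\min\{a(v),k\}\ge r-Kn/k\ge(1-2\eps)n.
\]
The same argument applies to $b$, using $b(v)\le n-d^+_D(v)$.
\end{proof}

\subsection{The thresholds for consistency}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By passing to subsequences, it suffices to consider the following cases.

\smallskip
\noindent\textbf{Case 1:} $d\le\log^3n$. A cycle of length $k$ with at most one anchor has at least $k-1$ vertices of outdegree $1$. So the expected number of such cycles is at most
\begin{equation}\label{eq:tail}
d^kq^{(k-1)(n-2)}\le d\,\big((1+o(1))de^{-d}\big)^{k-1},
\end{equation}
where the $o(1)$ term does not depend on $k$. As $de^{-d}\le1/e$, the sum over $k\ge2$ is $O(d^2e^{-d})$. If $d\to0$ or $d\to\infty$, this tends to $0$, and $D$ is a.a.s.\ consistent by Proposition~\ref{prop:sparse}.

Suppose that $d\to c\in(0,\infty)$. Given a fixed collection of vertex-disjoint cycles in $D$, their vertices are non-anchors asymptotically independently, each with probability tending to $e^{-2c}$. So the expected numbers of isolated and of pendant cycles of length $k$ tend to
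\[
\frac{c^k}ke^{-2ck}=\frac{x^k}k\qquad\text{and}\qquad c^k(1-e^{-2c})e^{-2c(k-1)}=(e^{2c}-1)x^k.
\]
In a joint factorial moment of finitely many of these counts, the tuples of cycles that are not vertex-disjoint contribute $O(1/n)$, since their union has more edges than vertices. The disjoint tuples contribute the product of the means, up to $o(1)$. By the method of moments (see~\cite{JLR}), the counts converge jointly to independent Poisson variables. By~\eqref{eq:tail}, the probability of an isolated or pendant cycle longer than $k$ tends to $0$ as $k\to\infty$, uniformly in large $n$. Summing the means over $k\ge2$ gives $\lambda_0$ and $\lambda_1$, and Proposition~\ref{prop:sparse} now proves~(iii).

\smallskip
\noindent\textbf{Case 2:} $d\ge\log^3n$ and $nq\to\infty$. If $q\ge\eps/2$, then $D$ is a.a.s.\ consistent by Proposition~\ref{prop:middle}. Otherwise, Lemma~\ref{lem:excess} with $t=3$ shows that a.a.s.\ $\ex(D)\ge n$, and then $D$ is a.a.s.\ consistent by Proposition~\ref{prop:dense}.

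\smallskip
\noindent\textbf{Case 3:} $nq=O(1)$. By Markov's inequality, a.a.s.\ $\Delta^0(D)\ge e(D)/n\ge n-\log n$. Together with Proposition~\ref{prop:dense}, this shows that, outside an event of probability $o(1)$, the digraph $D$ is consistent if $\ex(D)\ge n$ and is not consistent if $\ex(D)<n-\log n$.

The excess at a vertex is the difference of two independent $\Bin(n-1,q)$ variables. Each of them can be coupled with a Poisson variable of mean $nq$ so that the expected absolute difference is $O(nq^2+q)=O(1/n)$. Also, adding an edge changes $\ex(D)$ by at most $1$. Using~\eqref{eq:ES}, we obtain
\[
\EE\ex(D)=nf(nq)+O(1)\qquad\text{and}\qquad\Var\ex(D)\le n^2q=O(n).
\]
For independent Poisson variables $\xi,\xi'$ of mean $c$, differentiation gives $f'(c)=\PP[\xi=\xi']$, which is bounded away from $0$ on bounded intervals. Put $y_n\coloneqq\sqrt n(nq-c^*)$. By Chebyshev's inequality, $D$ is a.a.s.\ consistent if $y_n\to+\infty$, and a.a.s.\ not consistent if $y_n\to-\infty$.

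Finally, suppose that $y_n$ is bounded. Let $\mathcal I$ be the set of digraphs that are not consistent. By the same estimates, there is a constant $K$ such that $q'\coloneqq(c^*-K/\sqrt n)/n$ satisfies $\PP[D_{n,1-q'}\in\mathcal I]\ge1/2$ for large $n$. Applying the Cauchy--Schwarz inequality to the likelihood ratio of the two models gives
\[
\frac14\le\PP[D_{n,1-q'}\in\mathcal I]^2\le\PP[D\in\mathcal I]\left(1+\frac{(q-q')^2}{q(1-q)}\right)^{n(n-1)}.
\]
The last factor is bounded, since $|q-q'|=O(n^{-3/2})$ and $q=\Theta(1/n)$. So $\PP[D\in\mathcal I]$ is bounded away from $0$. This completes the proofs of (i) and (ii).
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} determines the path number of $D_{n,p}$ for all $p$, and Theorem~\ref{thm:threshold} determines when $D_{n,p}$ is a.a.s.\ consistent. We have not computed the limiting probability of consistency inside the window $n(1-p)=c^*+O(n^{-1/2})$. By Case~3 above, this now depends only on the limiting distribution of the excess.

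Two deterministic questions remain. Can the term $100\log n$ in Theorem~\ref{thm:local} be replaced by a constant? And can condition (D3) be dropped from Theorem~\ref{thm:dense}? A positive answer to the second question would show that the formula in Proposition~\ref{prop:dense} holds for every large digraph with $\delta^0(D)\ge(1-\eps)n$.

\end{document}
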